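\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[From Spectral Gap to Entropy Decay]{From Spectral Gap to Entropy Decay via a Bochner Inequality for Conditional Entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Bochner-type inequality for the conditional entropies of a spin system, in which the discrete Hessian of the Hamiltonian appears as a quadratic form. Its main consequence concerns Hamiltonians whose Hessian is bounded in operator norm, by any constant. For these, a spectral gap of the Glauber dynamics that is uniform in the external fields implies the modified logarithmic Sobolev inequality, and even approximate tensorization of entropy, with constants independent of the number of spins. The Hamiltonian need be neither local nor quadratic. For summable interactions of arbitrary range and degree, a bound on covariances already suffices. On the discrete cube we also obtain an explicit Bakry--\'Emery criterion, which is asymptotically sharp for the Curie--Weiss model.
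\end{abstract}

\maketitle

\section{Introduction}

Of the functional inequalities that govern the relaxation of a reversible Markov chain, the Poincar\'e inequality is the most accessible, because it is a statement about a quadratic form. The inequalities that control relative entropy say much more in high dimension, but they are nonlinear and usually need a separate proof. We study when the first kind implies the second.

Let $\Omega$ be a set with $q\ge2$ elements, $S=\Omega^n$, and let $\pi$ be the probability on $S$ proportional to $e^H$, where the \emph{Hamiltonian} $H:S\to\R$ is arbitrary. For $A\subseteq[n]=\{1,\dots,n\}$ set $P_Af=\pi[f\,|\,\eta_{A^c}]$. The laws $\pi(\cdot\,|\,\eta_{A^c})$ on $\Omega^A$, including $\pi$ itself, are the \emph{conditional measures} of $\pi$. The \emph{Glauber dynamics} has generator, semigroup and Dirichlet form
\[
\cL f=\sum_{i=1}^n(P_if-f),\qquad T_t=e^{t\cL},\qquad \cE(f,g)=-\pi[g\,\cL f].
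\]
For $f>0$ write $\ent_\pi(f)=\pi[f\log f]-\pi[f]\log\pi[f]$. The relative entropy is $h(\nu|\pi)=\ent_\pi(\nu/\pi)$. With $\|\cdot\|_1$ the $\ell^1$ norm, Pinsker's inequality reads
\begin{equation}\label{pinsker}
\|\nu-\pi\|_1^2\le 2h(\nu|\pi).
\end{equation}
The \emph{conditional entropy} in the region $A$ is
\[
D_A(f):=\ent_\pi(f)-\ent_\pi(P_Af)=\pi\Big[f\log\frac f{P_Af}\Big].
\]
We consider the \emph{Poincar\'e inequality}, the \emph{modified logarithmic Sobolev inequality} and the \emph{approximate tensorization} of entropy:
\begin{align}
\var_\pi(f)&\le \chi\,\cE(f,f),\tag{\bf PI}\\
\ent_\pi(f)&\le C\,\cE(f,\log f),\tag{\bf MLSI}\\
\ent_\pi(f)&\le C\sum_{i}D_i(f).\tag{\bf AT}
\end{align}
The first says that the spectral gap is at least $1/\chi$, and the second that $\ent_\pi(T_tf)\le e^{-t/C}\ent_\pi(f)$. The third implies the second with the same $C$, and the second implies the first with $\chi=2C$. Moreover ({\bf AT}) shows that $O(Cn\log n)$ single-site updates suffice for mixing when $H$ is polynomially bounded. If the one-site conditional probabilities are at least $b>0$, then ({\bf AT}) gives the logarithmic Sobolev inequality ({\bf LSI}), $\ent_\pi(f^2)\le C'\cE(f,f)$ with $C'=C'(C,b)$, which in turn implies ({\bf MLSI}). See \cite{DSC,BT,CMT} for these facts. Finally, as observed in \cite{AJKPV2}, ({\bf PI}) contains the \emph{spectral independence} of \cite{ALO}:
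\begin{equation}\tag{\bf SI}
\var_\pi\Big(\sum_iu_i(\eta_i)\Big)\le\chi\sum_i\var_\pi\big(u_i(\eta_i)\big)\qquad\text{for all }u_i:\Omega\to\R .
\end{equation}

For finite range interactions on $\mathbb Z^d$, Stroock and Zegarli\'nski \cite{SZ} proved that ({\bf PI}) and ({\bf LSI}) are equivalent, if both are required uniformly over conditional measures; see also \cite{LY,MO}. The works \cite{CLV,BCCPSV,AJKPV2} extend this equivalence to all graphs of bounded degree. These proofs use the geometry of the interaction. Without geometry, the main tools are Gaussian decompositions, which are designed for quadratic $H$ \cite{BB,EKZ,AJKPV1,CE}, and conditions of Dobrushin type, which discard the signs of the interaction \cite{CMT,Ma}.

For diffusions, the criterion of Bakry and \'Emery \cite{BE} has none of these limitations: one bound on a Hessian, in the sense of quadratic forms, controls both variance and entropy. For jump processes, a Bochner identity for the spectral gap was developed in \cite{BCDP}, and Caputo, Dai Pra and Posta \cite{CDP} adapted it to entropy. They noted that it then applies to far fewer models. One obstacle is that the second derivative of entropy pairs $\nabla f$ with $\nabla\log f+\nabla f/f$. This pairing is not a quadratic form, and the applications to interacting spins \cite{DP,EHMT,Co} estimate it term by term.

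Here we close the gap between variance and entropy for Glauber dynamics, under a condition on the Hessian alone. Let $\eta^{i,s}$ be $\eta$ with the spin at $i$ set to $s$, and let $\nabla_i^sF(\eta)=F(\eta^{i,s})-F(\eta)$. For $\eta,\xi\in S$ define the symmetric matrix $M=M(\eta,\xi)$ by
\begin{equation}\label{hess}
M_{ij}=\nabla_i^{\xi_i}\nabla_j^{\xi_j}H(\eta)\quad(i\ne j),\qquad M_{ii}=0,
\end{equation}
and put $\|\nabla^2H\|:=\max_{\eta,\xi}\|M(\eta,\xi)\|$, with the $\ell^2$ operator norm. Our main result, Theorem \ref{main}, is that \emph{if $\|\nabla^2H\|\le B$ and {\rm({\bf PI})} holds with constant $\chi$ for every choice of external fields, then {\rm({\bf AT})} and {\rm({\bf MLSI})} hold with a constant depending only on $q,B,\chi$.} The number $B$ need not be small. If the one-site conditional probabilities are bounded below, the external fields can be replaced by boundary conditions, and ({\bf PI}) by a bound on the variance of Lipschitz functions.

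The proof rests on an inequality for the second differences of $A\mapsto D_A(f)$, derived in Section 2. In Section 3 it yields an explicit criterion on $\{\pm1\}^n$, which removes the dependence on $n$ from the entropy estimate of \cite{AJKPV2} for Hamiltonians with small Hessian. The main theorem is proved in Section 4. In Section 5 we deduce that all five properties above are equivalent for summable interactions, whatever their range and degree.

\section{The Bochner inequality for conditional entropies}

We drop $f$ from the notation when no confusion can arise. For $i\ne j$ let
\[
\Delta_{ij}:=D_{\{i,j\}}-D_i-D_j .
\]
This quantity is nonpositive when $\pi$ is a product measure. Sums over $i\ne j$ always run over ordered pairs. The first lemma follows the scheme of \cite{BE,CDP}, except that we differentiate $\sum_iD_i$ in place of the entropy production.

\begin{lemma}\label{flow}
Let $\kappa>0$, and suppose that $\sum_{i\ne j}\Delta_{ij}(f)\le(1-\kappa)\,\cE(f,\log f)$ for all $f>0$. Then {\rm({\bf AT})} holds with $C=1/\kappa$.
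\end{lemma}

\begin{proof}
We have
\[
-\frac d{dt}\Big|_{t=0}\sum_iD_i(T_tf)=\sum_{i,j}\pi\Big[(f-P_jf)\log\frac f{P_if}\Big].
\]
The terms with $i=j$ add up to $\cE(f,\log f)$. For $i\neq j$ put $g=P_{\{i,j\}}f$, and use $x\log(y/x)\le y-x$ with $x=P_jf$ and $y=fg/P_if$. Since $g/P_if$ does not depend on $\eta_i$, both $x$ and $y$ have mean $\pi[f]$. Hence
\[
\pi\Big[P_jf\,\log\frac f{P_if}\Big]\le\pi\Big[P_jf\,\log\frac{P_jf}g\Big]=D_{\{i,j\}}-D_j ,
\]
and the term $(i,j)$ is at least $-\Delta_{ij}$. Applying this to $T_tf$ we find
\[
-\frac d{dt}\sum_iD_i(T_tf)\ge\kappa\,\cE(T_tf,\log T_tf)=-\kappa\,\frac d{dt}\ent_\pi(T_tf).
\]
It remains to integrate over $t\in[0,\infty)$.
\end{proof}

\begin{remark}
Suppose that $D_{\{i,j\}}\le(1+c_{ij})(D_i+D_j)$ for all $f$, where $(c_{ij})$ is symmetric and nonnegative with row sums at most $(1-\kappa)/2$. Then Lemma \ref{flow} gives ({\bf AT}) with $C=1/\kappa$. This is an entropy counterpart of the trickle-down theorem for spectral gaps \cite{Op}. It treats each pair separately, whereas we need the cancellations between different pairs.
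\end{remark}

To exhibit these cancellations we isolate the part of $\Delta_{ij}$ that is linear in the interaction. For a function $\varphi$ on $\Omega^2$ and signed measures $d,d'$ on $\Omega$, write $\varphi(d,d')=\sum_{s,t}\varphi(s,t)d(s)d'(t)$. If $d,d'$ have total mass zero, adding a function of one variable to $\varphi$ does not change this number.

\begin{lemma}\label{two}
Let $n=2$, let $\nu=f\pi$ be a positive probability, and set
\[
\e=\max_{s,s',t,t'}\big|H(s,t)-H(s',t)-H(s,t')+H(s',t')\big| .
\]
Let $d_1=\nu(\cdot\,|\,\eta_2)-\pi(\cdot\,|\,\eta_2)$ and $d_2=\nu(\cdot\,|\,\eta_1)-\pi(\cdot\,|\,\eta_1)$ be the differences of the conditional laws of the first and of the second spin. Then
\[
\Delta_{12}\le\nu\big[H(d_1,d_2)\big]+13\,\e^2e^{3\e}\,(D_1+D_2).
\]
\end{lemma}

\begin{proof}
Denote the marginals by $\pi_1,\pi_2,\nu_1,\nu_2$. Set $D=h(\nu|\pi)$ and $\bar d_i=\nu_i-\pi_i$. By \eqref{pinsker} and the chain rule for relative entropy,
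\begin{equation}\label{sizes}
\|\bar d_i\|_1^2\le2D,\qquad \nu\big[\|d_i\|_1^2\big]\le2D .
\end{equation}
Let $\gamma=\pi/(\pi_1\otimes\pi_2)$ and $\varphi=\log\gamma$, so that $H(d_1,d_2)=\varphi(d_1,d_2)$. The identity
\[
\frac1{\gamma(s,t)}=\sum_{s',t'}\pi(s',t')\,\frac{\pi(s,t')\pi(s',t)}{\pi(s,t)\pi(s',t')}
\]
gives $|\varphi|\le\e$. Thus $|\gamma-1|\le\e e^\e$ and $|\gamma-1-\varphi|\le\e^2e^\e/2$.

Introduce the probability $\sigma=Z^{-1}\gamma\cdot(\nu_1\otimes\nu_2)$, and let $r=h(\nu|\sigma)$. Since $\gamma$ integrates to $1$ against either marginal of $\pi$, we have $Z=1+\gamma(\bar d_1,\bar d_2)$. Expanding $r$ gives
\begin{equation}\label{identity}
\Delta_{12}=h(\nu_1|\pi_1)+h(\nu_2|\pi_2)-h(\nu|\pi)=\log Z-r\le\gamma(\bar d_1,\bar d_2)-r .
\end{equation}
By \eqref{sizes} it follows that
\begin{equation}\label{step1}
\Delta_{12}\le\varphi(\bar d_1,\bar d_2)-r+\e^2e^\e D .
\end{equation}

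The term $-r$ will pay for replacing $\bar d_i$ by $d_i$. Fix the value $t$ of $\eta_2$ and write $\gamma_t=\gamma(\cdot,t)$. Then $\pi(\cdot|t)=\gamma_t\pi_1$ and $\sigma(\cdot|t)=\gamma_t\nu_1/z$, where $z=1+\sum_s(\gamma_t(s)-1)\bar d_1(s)$. Therefore
\[
d_1-\bar d_1=\big(\nu(\cdot|t)-\sigma(\cdot|t)\big)+(1-z)\,\sigma(\cdot|t)+(\gamma_t-1)\,\bar d_1 .
\]
The squared $\ell^1$ norm of the first term has $\nu$-mean at most $2r$, by \eqref{pinsker} and the chain rule. Each of the other two terms has norm at most $\e e^\e\|\bar d_1\|_1$. The same argument applies to the second spin, so
\[
\nu\big[\|d_i-\bar d_i\|_1^2\big]^{1/2}\le\sqrt{2r}+2\e e^\e\sqrt{2D},\qquad i=1,2 .
\]
Now $\varphi(d_1,d_2)-\varphi(\bar d_1,\bar d_2)=\varphi(d_1-\bar d_1,d_2)+\varphi(\bar d_1,d_2-\bar d_2)$. The Cauchy--Schwarz inequality and \eqref{sizes} give
\[
\big|\nu[\varphi(d_1,d_2)]-\varphi(\bar d_1,\bar d_2)\big|\le4\e\sqrt{Dr}+8\e^2e^\e D\le r+12\,\e^2e^\e D .
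\]
Together with \eqref{step1}, this shows that $\Delta_{12}\le\nu[H(d_1,d_2)]+13\,\e^2e^\e D$.

Finally, $D\le e^{2\e}(D_1+D_2)$ by the perturbation argument of \cite{HS}. Indeed, each of $D,D_1,D_2$ is the minimum of $\pi[f\log(f/g)-f+g]$ over positive $g$ that are, respectively, constant, functions of $\eta_2$, or functions of $\eta_1$. The integrand is nonnegative, so replacing $\pi$ by $\pi_1\otimes\pi_2$ changes each minimum by a factor at most $e^\e$. For a product measure, the first minimum is at most the sum of the other two.
\end{proof}

Return to general $n$, and let $\nu=f\pi$ be a positive probability. Let $\nu_i^\eta,\pi_i^\eta$ be the conditional laws of $\eta_i$ given all other spins, and set
\[
d_i=\nu_i^\eta-\pi_i^\eta,\qquad h_i=h(\nu_i^\eta|\pi_i^\eta).
\]
Then $D_i=\nu[h_i]$. Also, by \eqref{pinsker},
\begin{equation}\label{jeff}
\cE(f,\log f)=\sum_i\nu\big[h(\nu_i^\eta|\pi_i^\eta)+h(\pi_i^\eta|\nu_i^\eta)\big]\ge\sum_i\nu\big[\|d_i\|_1^2\big].
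\end{equation}
Let $\e_{ij}(\eta)$ be the number $\e$ of Lemma \ref{two} for $H$ as a function of $(\eta_i,\eta_j)$. It depends only on the other spins. We condition on those spins, apply the lemma, and average under $\nu$.

\begin{corollary}\label{cor}
For all $i\ne j$,
\[
\Delta_{ij}\le\nu\Big[\sum_{s,t}\nabla_i^s\nabla_j^tH\;d_i(s)\,d_j(t)+13\,\e_{ij}^2e^{3\e_{ij}}(h_i+h_j)\Big].
\]
\end{corollary}

What matters here is that $d_i$ does not depend on $j$, and that the error is quadratic in the interaction. We can therefore sum over pairs using only an operator norm.

\begin{proposition}\label{bochner}
Suppose $\|\nabla^2H\|\le B$, and set $K(B)=2B+416\,qB^2e^{3B}$. Then for all $f>0$ and $A,A'\subseteq[n]$,
\[
\sum_{i\in A,\ j\in A',\ i\ne j}\Delta_{ij}(f)\le K(B)\sum_{i=1}^nD_i(f).
\]
\end{proposition}

\begin{proof}
By homogeneity we may assume $\pi[f]=1$. Fix $\eta$. Let the $\xi_i$ be independent with laws $|d_i|/\|d_i\|_1$ (arbitrary if $d_i=0$), and let $v_i=\|d_i\|_1\operatorname{sign}d_i(\xi_i)$. The first terms in Corollary \ref{cor} add up to
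\[
\E\big\langle v\mathbf 1_A,\,M(\eta,\xi)\,v\mathbf 1_{A'}\big\rangle\le B\sum_i\|d_i\|_1^2\le2B\sum_ih_i .
\]
Each row of $M$ has Euclidean norm at most $B$. Choosing the $\xi_j$ to be maximizers, we get
\begin{equation}\label{row}
\sum_{j:\,j\ne i}\max_t\big(\nabla_i^s\nabla_j^tH(\eta)\big)^2\le B^2\qquad\text{for all }i,s,\eta .
\end{equation}
Since $\e_{ij}\le4\max_{s,t}|\nabla_i^s\nabla_j^tH|$, it follows that $\sum_j\e_{ij}^2\le16qB^2$. Also $\e_{ij}\le B$. So the error terms add up to at most $416\,qB^2e^{3B}\sum_ih_i$.
\end{proof}

\section{A first example: the discrete cube}

Let $\Omega=\{\pm1\}$ and $\partial_iF(\eta)=\frac12\big(F(\eta^{i,+1})-F(\eta^{i,-1})\big)$. The matrix $\partial^2H(\eta)=(\partial_i\partial_jH(\eta))_{i,j}$ is the Hessian of the multilinear extension of $H$, and its diagonal vanishes. Define
\[
\lambda=\max_\eta\lambda_{\max}\big(\partial^2H(\eta)\big)\ge0,\qquad \rho=\max_{\eta,i}\sum_j\big(\partial_i\partial_jH(\eta)\big)^2 .
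\]
Put $m_i=\sum_ss\,d_i(s)$, so that $|m_i|=\|d_i\|_1$. The first term in Corollary \ref{cor} equals $\partial_i\partial_jH\,m_im_j$, and $\e_{ij}=4|\partial_i\partial_jH|\le4\sqrt\rho$. Hence, by \eqref{jeff},
\[
\sum_{i\ne j}\Delta_{ij}\le\lambda\sum_i\nu[m_i^2]+416\,\rho\,e^{12\sqrt\rho}\sum_iD_i\le\big(\lambda+416\,\rho\,e^{12\sqrt\rho}\big)\,\cE(f,\log f).
\]
If $\rho\le1/700$, then $416\,e^{12\sqrt\rho}\le700$. Lemma \ref{flow} now gives the following criterion.

\begin{theorem}\label{cube}
Let $H$ be any function on $\{\pm1\}^n$ such that $\kappa:=1-\lambda-700\rho>0$. Then {\rm({\bf AT})} and {\rm({\bf MLSI})} hold with $C=1/\kappa$.
\end{theorem}

As in the criterion of Bakry and \'Emery, no bound on first derivatives is required. Negative eigenvalues enter only through $\rho$. For instance, subtracting $An^{-1}(\sum_i\eta_i)^2$ from $H$, with $0\le A=o(\sqrt n)$, lowers $\kappa$ by at most $o(1)$.

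\subsection{Curie--Weiss model}
Let $H=\frac\beta{2n}(\sum_i\eta_i)^2$ with $0\le\beta<1$. Then $\lambda\le\beta$ and $\rho\le1/n$, so $\kappa\ge1-\beta-700/n$. In the other direction, ({\bf AT}) implies ({\bf PI}) with $\chi=C$, by linearization around constant functions. For $F=\sum_i\eta_i$ we have $\cE(F,F)\le n$, and it is classical that $\var_\pi(F)/n\to(1-\beta)^{-1}$. Thus the constant in Theorem \ref{cube} is asymptotically optimal throughout the high temperature phase.

\subsection{Hamiltonians with small Hessian}
Let $\beta=\max_\eta\|\partial^2H(\eta)\|$. Then $\lambda\le\beta$ and $\rho\le\beta^2$, so ({\bf AT}) holds with $C=2$ whenever $\beta\le1/40$. For small $\beta$, Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV2}, building on \cite{ABXY}, proved a dimension-free ({\bf PI}). Their constant in ({\bf AT}) grows as a power of $n$, and they removed this growth for random mixed $p$-spin Hamiltonians. Theorem \ref{cube} removes it for every $H$.

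For special models, better thresholds than ours are known; see \cite{EKZ,AJKPV1} for quadratic $H$ and \cite{Wa} for the Sherrington--Kirkpatrick model. Entropy inequalities under a different matrix condition, log-concavity of the generating function, can be found in \cite{CGM}; see also \cite{CW} for a Bakry--\'Emery approach to ultra-log-concave measures.

\section{Hamiltonians with bounded Hessian}

We now allow $\|\nabla^2H\|$ to be large. Examples in which it is bounded independently of $n$ include Ising and Potts models whose coupling matrix has bounded operator norm, and the summable interactions of Section 5. They also include, with high probability, finite mixtures of $p$-spin Hamiltonians at any fixed temperature \cite{ABXY,AJKPV2}. Phase transitions occur in this class, so a further hypothesis is needed.

Given \emph{external fields} $u_i:\Omega\to\R$, let $\pi^u$ be the measure with Hamiltonian $H+\sum_iu_i(\eta_i)$. Write $|\nabla F|^2=\sum_k\max_s(\nabla_k^sF)^2$. We consider two alternative assumptions, with $\chi\ge1$ and $b>0$.
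\begin{itemize}
\item[({\bf A})] Every $\pi^u$ satisfies ({\bf PI}) with constant $\chi$.
\item[({\bf B})] $\pi_i^\eta(s)\ge b$ for all $i,s,\eta$, and $\var_\mu(F)\le\chi\max|\nabla F|^2$ for every conditional measure $\mu$ and every function $F$ of its spins.
\end{itemize}

\begin{theorem}\label{main}
Suppose $\|\nabla^2H\|\le B$, and assume either {\rm({\bf A})} or {\rm({\bf B})}. Then {\rm({\bf AT})} and {\rm({\bf MLSI})} hold with a constant $C$ that depends only on $q,B,\chi$ in the first case, and only on $q,B,\chi,b$ in the second. Moreover, for every $A\subseteq[n]$ and $f>0$,
\begin{equation}\label{twoblock}
\ent_\pi(f)\le C\big(D_A(f)+D_{A^c}(f)\big).
\end{equation}
\end{theorem}

We first record some elementary facts. The inequality ({\bf PI}) for a measure $\mu$ says that
\begin{equation}\label{pi2}
\var_\mu(F)\le\chi\sum_k\mu\big[(F-F_k)^2\big]
\end{equation}
whenever each $F_k$ does not depend on $\eta_k$. This form passes to limits of measures. Under ({\bf A}) it therefore holds also for fields that take the value $-\infty$. In particular, the conditional measures inherit ({\bf A}). The choice $F_k=\min_sF(\eta^{k,s})$ gives
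\begin{equation}\label{pi3}
\var_\mu(F)\le\chi\,\mu\big[|\nabla F|^2\big].
\end{equation}
So the variance bound in ({\bf B}) is weaker than ({\bf PI}). For $F=\sum_iu_i(\eta_i)$, the choice $F_k=F-u_k+\mu[u_k]$ gives ({\bf SI}). In turn, ({\bf SI}) for $\mu$ implies
\begin{equation}\label{dual}
\sum_k\var_\mu\big(\mu[F\,|\,\eta_k]\big)\le\chi\var_\mu(F)\qquad\text{for all }F.
\end{equation}
Indeed, the left side equals $\cov_\mu(F,\sum_k\mu[F|\eta_k])$, and the Cauchy--Schwarz inequality applies.

\subsection{Erasing spins at random}
The idea is to apply Proposition \ref{bochner} to all the marginals of $\pi$. For $R\subseteq[n]$, let $\pi_R$ be the law of $\eta_R$ and $H_R=\log\pi_R$. Call a measure $\mu$ \emph{$L$-subadditive} if its one-site marginals satisfy
\[
\sum_ih(\nu_i|\mu_i)\le L\,h(\nu|\mu)\qquad\text{for every positive probability }\nu .
\]

\begin{proposition}\label{erase}
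Suppose that $\|\nabla^2H_R\|\le B'$ for all $R$, and that all conditional measures of $\pi$ are $L$-subadditive, where $B',L\geq1$. Let $K=K(B')$. Then {\rm({\bf AT})} holds with $C=e(K+1)^{L-1}$, and \eqref{twoblock} holds with $C=2(8K+2)^L$.
\end{proposition}

\begin{proof}
Let $\nu=f\pi$ be a probability. Let $V$ contain each site independently with probability $t$, put $R=V^c$, and define the polynomial
\[
a(t)=\E\,D_V,\qquad\text{where}\quad D_V=h(\nu|\pi)-h(\nu_R|\pi_R).
\]
Then $a(0)=0$, $a(1)=\ent_\pi(f)$ and $a'(0)=\sum_iD_i$. Differentiating with respect to the parameter of each site gives
\begin{equation}\label{russo}
(1-t)\,a'(t)=\E\sum_{i\notin V}\big(D_{V\cup i}-D_V\big),\qquad t\,a'(t)=\E\sum_{i\in V}\big(D_V-D_{V\setminus i}\big).
\end{equation}
Likewise, $(1-t)^2a''(t)$ and $t^2a''(t)$ are the expected sums of the second differences of $D_V$ over pairs $i\ne j$ outside $V$ and inside $V$, respectively.

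For $i,j\notin V$, the first and second differences are the quantities $D_i$ and $\Delta_{ij}$ of the pair $(\nu_R,\pi_R)$. Proposition \ref{bochner} for $\pi_R$ therefore gives $(1-t)a''\le Ka'$. Hence
\begin{equation}\label{upper}
a'(t)\le(1-t)^{-K}\sum_iD_i .
\end{equation}
Next, $D_V$ is the $\nu$-average of the relative entropy of $\nu(\cdot|\eta_R)$ with respect to $\pi(\cdot|\eta_R)$. For $i\in V$, the difference $D_V-D_{V\setminus i}$ is the same average for the marginals of these two measures at $i$. Subadditivity gives $ta'\le La$, so
\begin{equation}\label{lower}
a(t)\ge t^L\ent_\pi(f).
\end{equation}
At $t=1/(K+1)$, \eqref{upper} yields $a(t)\le e\,t\sum_iD_i$. Comparison with \eqref{lower} proves ({\bf AT}).

For \eqref{twoblock}, use the probability $s$ on $A$ and $t$ on $A^c$, and call the resulting function $a(s,t)$. It is nonnegative and nondecreasing in both variables. Proposition \ref{bochner} for $\pi_R$, with the sets $R\cap A$ and $R\setminus A$, gives
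\[
(1-s)(1-t)\,\partial_s\partial_ta\le K\big((1-s)\,\partial_sa+(1-t)\,\partial_ta\big).
\]
Let $\theta=1/(8K+2)$. On $[0,\theta]^2$ we get $\partial_s\partial_ta\le2K(\partial_sa+\partial_ta)$. Integrating over this square,
\[
a(\theta,\theta)-a(\theta,0)-a(0,\theta)\le4K\theta\,a(\theta,\theta)\le\tfrac12\,a(\theta,\theta).
\]
Thus $a(\theta,\theta)\le2(D_A+D_{A^c})$, and we conclude by \eqref{lower}.
\end{proof}

Following the entropy along random subsets, as in \eqref{lower}, is the local-to-global method of \cite{CGM,CLV}. The new step is \eqref{upper}. It replaces the argument of \cite{CLV} that a sparse random subset of a bounded degree graph splits into small components.

\subsection{Subadditivity}
The next lemma is known. Part (i) comes from \cite{AJKPV1} and part (ii) from \cite{CLV,BCCPSV}. We include short proofs.

\begin{lemma}\label{sub}
{\rm(i)} If every $\pi^u$ satisfies {\rm({\bf SI})} with constant $\chi$, then $\pi$ is $\chi$-subadditive.

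{\rm(ii)} If $\pi_i^\eta(s)\ge b$ for all $i,s,\eta$, and every conditional measure satisfies {\rm({\bf SI})} with constant $\chi$, then $\pi$ is $(1+2\chi/b)$-subadditive.
\end{lemma}

\begin{proof}
(i) Let $z_i=\nu_i/\pi_i$, viewed as a function of $\eta_i$. For $t\in[0,1]$ set
\[
\psi(t)=\log\pi\Big[\prod_i\big(1+t(z_i-1)\big)^{1/\chi}\Big].
\]
Then $\psi(0)=\psi'(0)=0$. Let $\mu$ be $\pi$ reweighted by the product above, and let $u_i=(z_i-1)/(1+t(z_i-1))$. By ({\bf SI}) for $\mu$,
\[
\psi''(t)=\chi^{-2}\var_\mu\Big(\sum_iu_i\Big)-\chi^{-1}\sum_i\mu[u_i^2]\le0 .
\]
So $\psi(1)\le0$. The entropy inequality $\nu[G]\le h(\nu|\pi)+\log\pi[e^G]$, with $G=\chi^{-1}\sum_i\log z_i$, gives the claim.

(ii) We use the function $a(t)$ of the previous proof. Fix $V$ and $\eta_{V^c}$, and let $\mu,\nu'$ be the corresponding conditional measures of $\pi,\nu$. For $i\in V$ put $u_i=\nu_i'/\mu_i-1$. By \eqref{identity} for the marginals on $\{i,j\}$,
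\[
h(\nu'_i|\mu_i)+h(\nu'_j|\mu_j)-h(\nu'_{\{i,j\}}|\mu_{\{i,j\}})\le\mu[u_iu_j].
\]
The $\nu$-average of the left side is the second difference of $D_V$ at $i,j\in V$. Since $\mu_i\ge b$, ({\bf SI}) and \eqref{pinsker} give
\[
\sum_{i\ne j}\mu[u_iu_j]\le\chi\sum_i\mu[u_i^2]\le c\sum_ih(\nu_i'|\mu_i),\qquad c=2\chi/b .
\]
Thus $ta''\le ca'$, and so $a'(t)\ge t^ca'(1)=t^c\sum_ih(\nu_i|\pi_i)$. Integrate over $[0,1]$.
\end{proof}

\subsection{The Hessian of a marginal}
Fix $R\subseteq[n]$ and $\eta_R,\xi_R\in\Omega^R$, and let $\mu=\pi(\cdot\,|\,\eta_R)$. For $i\in R$ and a unit vector $v\in\R^R$, define the following functions of the spins outside $R$:
\begin{equation}\label{defw}
g_i=\nabla_i^{\xi_i}H,\qquad w_i=\frac{e^{g_i}}{\mu[e^{g_i}]},\qquad F_v=\sum_{i\in R}v_iw_i .
\end{equation}
Let $N(\eta,\xi)$ be the matrix with entries $e^{M_{ij}}-1$. The operator norm is submultiplicative under entrywise products. So $\|\nabla^2H\|\le B$ implies $\|N\|\le B_1:=e^B-1$. For $k\notin R$,
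\begin{equation}\label{gradF}
\nabla_k^{\xi_k}F_v=\sum_{i\in R}N_{ki}\,v_iw_i .
\end{equation}
The values $\xi_k$, $k\notin R$, are arbitrary, and therefore
\begin{equation}\label{gradF2}
|\nabla F_v|^2\le B_1^2\sum_{i\in R}v_i^2w_i^2 .
\end{equation}

\begin{lemma}\label{marg}
Suppose that $\|\nabla^2H\|\le B$, and that for all $R,\eta_R,\xi_R,i,v$,
\begin{equation}\label{W}
\mu[w_i^2]\le W,\qquad\var_\mu(F_v)\le W .
\end{equation}
Then $\|\nabla^2H_R\|\le B'$ for all $R$, where $B'$ depends only on $B$ and $W$.
\end{lemma}

\begin{proof}
Let $M^R,N^R$ be the matrices $M,N$ of the Hamiltonian $H_R$. Changing $\eta_i$ to $\xi_i$ multiplies $\pi_R(\eta_R)$ by $\mu[e^{g_i}]$. Changing both $\eta_i$ and $\eta_j$ multiplies it by $\mu[e^{g_i+g_j+M_{ij}}]$. Hence, for $i\ne j$,
\[
N^R_{ij}=\mu\big[w_iw_je^{M_{ij}}\big]-1=\cov_\mu(w_i,w_j)+\mu[w_iw_jN_{ij}].
\]
It follows that
\[
\langle v,N^Rv\rangle=\var_\mu(F_v)-\sum_iv_i^2\var_\mu(w_i)+\mu\Big[\sum_{i,j\in R}v_iw_i\,N_{ij}\,v_jw_j\Big],
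\]
and so $\|N^R\|\le B_2:=(1+B_1)W$. In particular $e^{M^R_{ij}}\le1+B_2$. Exchanging $\eta_i$ and $\xi_i$ reverses the sign of $M^R_{ij}$, so also $e^{-M^R_{ij}}\le1+B_2$. From $0\le x-\log(1+x)\le x^2/(1+x)$ we obtain
\[
0\le N^R_{ij}-M^R_{ij}\le(1+B_2)(N^R_{ij})^2 .
\]
The symmetric matrix $N^R-M^R$ thus has absolute row sums at most $(1+B_2)B_2^2$. We may take $B'=B_2+(1+B_2)B_2^2$.
\end{proof}

\subsection{Exponential moments}
Under ({\bf A}) the functions $g_i$ may oscillate by order $\sqrt n$, although $|\nabla g_i|\le B$ by \eqref{row}. The classical use of ({\bf PI}) on $e^{g/2}$ \cite{AS} controls exponential moments only when $\chi B^2$ is small. We gain the missing small factor by first revealing most of the spins.

\begin{lemma}\label{expo}
If $\pi$ satisfies {\rm({\bf A})} and $|\nabla g|\le B$, then $\pi[e^{g-\pi[g]}]$ is bounded by a constant depending only on $\chi$ and $B$.
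\end{lemma}

\begin{proof}
Let $\theta=1/(1+2\chi B^2)$. Sample $\eta$ from $\pi$ and reveal its spins in an independent uniformly random order, until the set $V$ of hidden sites has size $\lfloor\theta n\rfloor$. The conditional means of $g$ form a martingale. Call its final value $X$.

Consider a step at which $\ell$ sites are hidden and the conditional measure is $\mu$. By \eqref{pi3} and \eqref{dual}, the next increment has conditional variance at most $\chi^2B^2/\ell$. For a hidden site $k$ and $s\ne t$, the measure $\frac12\mu(\cdot|\eta_k=s)+\frac12\mu(\cdot|\eta_k=t)$ is a limit of measures $\mu^u$. So $g$ has variance at most $\chi B^2$ under it, whence
\[
\big|\mu[g\,|\,\eta_k=s]-\mu[g\,|\,\eta_k=t]\big|\le\delta:=2B\sqrt\chi .
\]
The increments are therefore bounded by $\delta$. Use $e^x\le1+x+e^\delta x^2$ for $|x|\le\delta$, and $\sum_{\theta n<\ell\le n}1/\ell\le1/\theta$. This gives
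\begin{equation}\label{mart}
\E\,e^{X-\pi[g]}\le\exp\big(e^\delta\chi^2B^2/\theta\big).
\end{equation}

Now let $\mu$ be the final conditional measure, and let $\psi=(e^{g/2}-e^{(X+\delta)/2})_+$. By Chebyshev's inequality $\mu(\psi>0)\le1/2$, and so $\mu[\psi^2]\le2\var_\mu(\psi)$. Moreover
\[
\psi(\eta)-\min_s\psi(\eta^{k,s})\le\tfrac12\,e^{g(\eta)/2}\max_s|\nabla_k^sg(\eta)| .
\]
From $e^g\le2e^{X+\delta}+2\psi^2$ and \eqref{pi2} we get
\[
\mu[e^g]\le2e^{X+\delta}+\chi\sum_{k\in V}\mu\big[e^g\max_s(\nabla_k^sg)^2\big].
\]
Take expectations. The set $V$ is independent of $\eta$ and contains each site with probability at most $\theta$. Thus the last term has mean at most $\chi\theta B^2\pi[e^g]\le\frac12\pi[e^g]$. Hence $\pi[e^g]\le4e^\delta\,\E\,e^X$, and \eqref{mart} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{erase} and Lemma \ref{marg}, it suffices to verify \eqref{W} and the subadditivity of the conditional measures.

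Assume ({\bf A}). Every conditional measure satisfies ({\bf A}), and so is $\chi$-subadditive by Lemma \ref{sub}(i). By Jensen's inequality, $\mu[w_i^2]\le\mu[e^{2g_i-2\mu[g_i]}]$. By \eqref{row} and Lemma \ref{expo}, this is at most some $W_0=W_0(\chi,B)$. Then \eqref{pi3} and \eqref{gradF2} give $\var_\mu(F_v)\le\chi B_1^2W_0$.

Assume ({\bf B}). Every conditional measure $\mu$ has one-site marginals at least $b$, so that $\var_\mu(u_i)\ge\frac b2(\max u_i-\min u_i)^2$. The variance bound in ({\bf B}) thus gives ({\bf SI}) with constant $2\chi/b$, and Lemma \ref{sub}(ii) applies to each conditional measure. Finally $b\le e^{g_i}\le1/b$, so $w_i\le b^{-2}$. By \eqref{gradF2}, $\var_\mu(F_v)\le\chi B_1^2b^{-4}$.
\end{proof}

\subsection{Consequences}
External fields do not change the Hessian. So, for a family of Hamiltonians with bounded Hessian, the properties ({\bf PI}), ({\bf MLSI}) and ({\bf AT}) are equivalent when each is required uniformly in $n$ and in the fields. If the one-site conditional probabilities are bounded below, the same is true with uniformity over conditional measures. In that case ({\bf LSI}) and the variance bound in ({\bf B}) can be added to the list. In particular, any proof of a uniform spectral gap in this class, by a Bochner identity or otherwise, also proves entropy decay.

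Inequality \eqref{twoblock} is the analogue, for an arbitrary partition into two sets, of the even/odd factorization of \cite{CP}. Applied to $P_Af$, it gives
\[
\ent_\pi(P_{A^c}P_Af)\le(1-1/C)\ent_\pi(f).
\]
Thus every two-block Gibbs sampler contracts entropy at a dimension-free rate.

\section{Summable interactions}

When no cancellation is needed to bound the Hessian, the hypothesis can be reduced to one on two-point functions. Let $H=\sum_{A\ne\emptyset}\Phi_A$, where $\Phi_A$ depends only on $\eta_A$. We normalize $\min\Phi_A=0$, write $\|\Phi_A\|=\max\Phi_A$, and assume:
\begin{itemize}
\item[({\bf C})] $\sum_{A\ni i}|A|^2\,\|\Phi_A\|\le B$ for every site $i$.
\end{itemize}
No restriction is placed on the number of sets $A\ni i$ with $\Phi_A\neq0$.

\begin{theorem}\label{summable}
Assume {\rm({\bf C})}. Suppose that one of {\rm({\bf SI})}, {\rm({\bf PI})}, {\rm({\bf MLSI})}, {\rm({\bf LSI})}, {\rm({\bf AT})} holds with a common constant for all conditional measures of $\pi$. Then so do the other four, with constants depending only on that one, $q$ and $B$.
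\end{theorem}

\begin{proof}
Put $c_{ij}=2\sum_{A\ni i,j}\|\Phi_A\|$. Then $|M_{ij}|\le c_{ij}$ and $\sum_jc_{ij}\le2B$, so $\|\nabla^2H\|\le2B$. Also $\pi_i^\eta(s)\ge b:=e^{-B}/q$. The conditional measures inherit ({\bf C}). By the implications recalled in the introduction, it is enough to assume ({\bf SI}) with constant $\chi$ for all conditional measures, and to prove ({\bf AT}) for $\pi$.

We claim that for every conditional measure $\mu$ and every function $F$ of its spins,
\begin{equation}\label{claim}
\var_\mu(F)\le24\,(1+4B)^\chi\sum_k\delta_k^2,\qquad\delta_k:=\max_{\eta,s}|\nabla_k^sF(\eta)| .
\end{equation}
Grant this for the moment. We have $w_i\le b^{-2}$, and for $F=F_v$ formula \eqref{gradF} gives $\delta_k\le b^{-2}e^{2B}\sum_ic_{ki}|v_i|$. Thus $\sum_k\delta_k^2\le4B^2e^{4B}b^{-4}$, and \eqref{W} holds. Lemma \ref{marg}, Lemma \ref{sub}(ii) and Proposition \ref{erase} then yield ({\bf AT}).

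To prove \eqref{claim}, let $V$ contain each site of $\mu$ independently with probability $t$. Set $y(t)=\E\,\mu[\var_\mu(F\,|\,\eta_{V^c})]$. The second formula in \eqref{russo}, with variances in place of entropies, and \eqref{dual} give $ty'\le\chi y$. Therefore
\begin{equation}\label{vtheta}
\var_\mu(F)\le\theta^{-\chi}\,y(\theta),\qquad\theta:=1/(1+4B).
\end{equation}

We bound $y(\theta)$ by a percolation argument in the spirit of \cite{ES,BM}. Declare each set $A$ open independently with probability $p_A=\min(1,2\|\Phi_A\|)$. Call two sites of $V$ adjacent if they lie in a common open set, and let $\cC_k$ be the component of $k$ in $V$. Fix $V$ and the spins outside $V$, and reveal the spins in $V$ in a fixed order. When $k$ is about to be revealed, let $U\ni k$ be the set of hidden sites, and let $\mu^s$ be the current conditional measure given $\eta_k=s$. We show that, for all $s,s'$,
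\begin{equation}\label{disagree}
\big|\mu^s[F]-\mu^{s'}[F]\big|\le\E\sum_{j\in\cC_k}\delta_j .
\end{equation}

Extend $\mu^s$ to pairs $(\eta,\omega)$, with $\omega_A\in\{0,1\}$, by the weight
\[
\prod_{A:\ \omega_A=1}\big(e^{\Phi_A(\eta)}-1\big).
\]
Given $\eta$, the $\omega_A$ are independent and equal $1$ with probability $1-e^{-\Phi_A(\eta)}\le\|\Phi_A\|$. Take independent samples $(\eta,\omega)$ and $(\eta',\omega')$ from the extensions of $\mu^s$ and $\mu^{s'}$. Let $\cC$ be the component of $k$ in $U$ for the configuration $\omega\vee\omega'$. It is stochastically dominated by $\cC_k$.

Now exchange $\eta_j$ with $\eta'_j$ for $j\in U\setminus\cC$, and $\omega_A$ with $\omega'_A$ for all $A$ disjoint from $\cC$. This map leaves $\omega\vee\omega'$ unchanged, so it is an involution. It also preserves the product of the two weights. Indeed, the two factors of a set disjoint from $\cC$ are exchanged. A set $A$ that meets $\cC$ is either closed in both samples or satisfies $A\cap U\subseteq\cC$, and in both cases its factors do not change. Consequently, the configuration equal to $\eta'$ on $\cC$ and to $\eta$ elsewhere has law $\mu^{s'}$. This proves \eqref{disagree}.

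The right side of \eqref{disagree} bounds the increment at $k$ of the Doob martingale of $F$. Sum the squares of the increments, and average over $V$ with $t=\theta$. By the Cauchy--Schwarz inequality,
\[
y(\theta)\le\E\sum_{k\in V}\Big(\sum_{j\in\cC_k}\delta_j\Big)^2\le\E\sum_{k\in V}|\cC_k|\sum_{j\in\cC_k}\delta_j^2=\sum_j\delta_j^2\;\E\big[|\cC_j|^2;\,j\in V\big].
\]
Given $j\in V$, the exploration of $\cC_j$ is dominated by the following branching process. An individual at $i$ selects each $A\ni i$ with probability $p_A$. Each site of $A\setminus i$ in a selected set then becomes a child with probability $\theta$, all choices being independent. The mean and the variance of the number of children are both at most $\theta\sum_{A\ni i}p_A|A|^2\le1/2$. The generation sizes therefore satisfy
\[
\E Z_\ell\le2^{-\ell},\qquad \E Z_{\ell+1}^2\le\tfrac14\E Z_\ell^2+\tfrac12\E Z_\ell .
\]
By induction $\E Z_\ell^2\le2^{1-\ell}$, and the triangle inequality in $L^2$ gives $\E(\sum_\ell Z_\ell)^2\le24$. Hence $y(\theta)\le24\sum_j\delta_j^2$, and \eqref{claim} follows from \eqref{vtheta}.
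\end{proof}

It remains to place Theorem \ref{summable} among earlier results. Under ({\bf C}), property ({\bf SI}) amounts to a bound on the norm of the covariance matrix of the variables $\mathbf 1\{\eta_i=s\}$. For a pair potential on $\mathbb Z^d$ with any summable decay, a bound on this norm that is uniform in the volume and the boundary condition is therefore equivalent to a uniform ({\bf LSI}). The equivalence in \cite{SZ} is for finite range. On graphs of maximal degree $d$ with couplings of order $1/d$, our constants do not depend on $d$, unlike those of \cite{CLV,BCCPSV}. Degree-free estimates were obtained earlier for antiferromagnetic two-state systems in the uniqueness region \cite{CFYZ,CE}, and for the spectral gap of general systems under the stronger hypothesis of coupling independence \cite{CF}.

On the other hand, several of those works allow hard constraints, which ours does not. For the same reason, the conservative models of \cite{CDP} are not covered. The constants in Theorems \ref{main} and \ref{summable} are explicit but very large. We do not know whether the bound on the Hessian can be dropped from Theorem \ref{main}, nor whether ({\bf SI}) can replace ({\bf PI}) in assumption ({\bf A}).

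\end{document}
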